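\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,hmargin=3cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\centering\scshape}{\S\arabic{section}.}{.5em}{}[]
\titleformat{\subsection}{\slshape\bfseries}{}{0em}{}[]

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\Nm}{Nm}

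\title{The coherent configurations of primitive groups with bounded composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a primitive permutation group which is solvable, or more generally whose nonabelian composition factors have bounded order. We show that the automorphism group of the coherent configuration of $G$ can be computed in polynomial time from the configuration alone. If $G$ is basic and not $2$-transitive, then the configuration has bounded base number. This extends two theorems of Ponomarenko on groups of odd order.

The main step is to bound the base number of an arbitrary union of cyclotomic classes of small index. We do this by producing an eigenvalue of large degree over $\Q$.
\end{abstract}

\section{Introduction}

Let $G$ be a group of permutations of a finite set $\Omega$. Its \emph{coherent configuration} $\Inv(G)$ is obtained by colouring each element of $\Omega^2$ according to its $G$-orbit, and configurations that arise in this way are called \emph{schurian}. The \emph{schurity problem} asks for a polynomial-time algorithm that recognizes schurian configurations and finds their automorphism groups. This paper is about the second task, which contains the first: once the automorphism group is known, one compares its orbits with the colours.

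The group $\Aut(\Inv(G))$ is the $2$-closure of $G$. When generators of $G$ are part of the input, polynomial-time algorithms have been published for groups of odd order \cite{EP01}, supersolvable groups \cite{PV20}, $\frac32$-transitive groups \cite{VC} and groups of rank $3$ \cite{Skr}; see also \cite{PV23} for the higher closures of solvable groups. In the schurity problem, not a single automorphism is given. For an affine group, even the addition on the underlying vector space has to be recovered from the colours.

The closest earlier work is that of Ponomarenko \cite{Pon}, who solved the problem for groups of odd order. He proved that, when such a group is primitive, $\Inv(G)$ has \emph{base number} at most $3$: after three suitable points have been named, the Weisfeiler--Leman algorithm tells all points apart. For the groups themselves much more is known. Primitive solvable groups have bases of size at most $4$ \cite{Ser96}, and the base size remains bounded when the nonabelian composition factors are bounded \cite{GSS}. However, a base for $G$ need not be a base for $\Inv(G)$.

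The main difficulty in passing to even order comes from large subgroups of $\mathrm{A}\GaL_1(q)$. These have few orbits on pairs, so that a named point says very little about the others. Subgroups of $\mathrm{AGL}_1(q)$ give the cyclotomic schemes, which Evdokimov and Ponomarenko treated by means of Schur rings over cyclic groups \cite{EP03}. That method uses the fact that $\F_q^\times$ permutes the colours, and this can fail once field automorphisms are present; the Peisert graphs \cite{Pei} are an example. Our main tool deals with any union of cyclotomic classes of small index. It is stated in terms of the \emph{splitting number}, defined in \S\ref{s: background}, which is an upper bound for the base number. Throughout the paper, $\eps=10^{-4}$.

\begin{prop}\label{p: cyclotomic}
Let $q$ be a sufficiently large prime power, and let $Z$ be a subgroup of $\F_q^\times$ of index at most $q^\eps$. Let $S$ be a union of cosets of $Z$, with $\emptyset\ne S\ne\F_q^\times$. Then the digraph on $\F_q$ with an arc from $x$ to $y$ whenever $x-y\in S$ has splitting number at most $224$.
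\end{prop}

Write $\CC_d$ for the class of finite groups all of whose nonabelian composition factors have order at most $d$. It is closed under taking sections, and $\CC_1$ is the class of solvable groups. A primitive group is \emph{basic} if it preserves no nontrivial decomposition of $\Omega$ as a Cartesian power. Combining the proposition with estimates for fixed points, we obtain our first theorem.

\begin{thm}\label{t: basic}
Let $G\in\CC_d$ be a basic primitive group which is not $2$-transitive. Then the splitting number of $\Inv(G)$, and hence its base number, is bounded in terms of $d$ alone.
\end{thm}

Neither hypothesis on the action can be dropped. The configuration of $\mathrm{AGL}_1(q)$ is a complete graph, and that of $\mathrm{AGL}_1(q)\wr S_2$ in product action is a Hamming scheme. The algorithm, on the other hand, needs neither of them. Let $\TT_d$ be the class of finite groups with no section that is a $2$-transitive group of degree greater than $d$.

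\begin{thm}\label{t: algorithm}
Fix $d$. Let $c=\Inv(G)$, where the permutation group $G$ is not given, but is known to satisfy one of the following conditions:
\begin{enumerate}
\item $G$ is primitive and lies in $\CC_d$;
\item $G$ lies in $\TT_d$.
\end{enumerate}
Then $\Aut(c)$ can be computed from $c$ in deterministic polynomial time. So can the set of colour-preserving isomorphisms from $c$ to any other given colouring.
\end{thm}

As $S_2$ is $2$-transitive, $\TT_1$ is exactly the class of groups of odd order. Thus the case $d=1$ of (2) is Ponomarenko's theorem, while the case $d=1$ of (1) covers all primitive solvable groups.

We do not solve the schurity problem in general. In particular, Theorem~\ref{t: algorithm} does not cover groups with large composition factors of Lie type, nor imprimitive solvable groups with large $2$-transitive sections. No attempt has been made to optimize the constants.

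\section{Background on coherent configurations}\label{s: background}

\subsection{Colourings \& the splitting number}

A \emph{colouring} on a set $\Omega$ of size $n$ is a function $c$ defined on $\Omega^2$. A digraph is a colouring with two values, and several colourings on the same set can be merged into one by taking tuples of values. Isomorphisms are always required to preserve each colour. The set $\Iso(c,c')$ is empty or a coset of $\Aut(c)$, and we describe a coset by a representative together with generators. We use the standard algorithms for permutation groups \cite{Ser03} without comment.

A partition of $\Omega$, whose parts we call \emph{cells}, is \emph{equitable} if the following holds for each colour $a$ and each cell $E$: the number of $y\in E$ with $c(x,y)=a$, and the number with $c(y,x)=a$, depend only on the cell of $x$. Given points $x_1,\dots,x_b$, let $\pi(x_1,\dots,x_b)$ be the coarsest equitable partition in which each $\{x_i\}$ is a cell. Colour refinement computes it in polynomial time, and it can only become finer when points are added or when $c$ is refined.

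We say that $x_1,\dots,x_b$ \emph{split} $c$ if this partition is discrete. The least such $b$ is the \emph{splitting number} of $c$. The fibres of a coherent configuration form an equitable partition, so the base number of \cite{Pon} is at most the splitting number.

An isomorphism is determined by the images of a splitting tuple, and colour refinement finds it from these images. This gives the following well-known fact.

\begin{lem}\label{l: list}
If $c$ has splitting number $b$, then $|\Aut(c)|\le n^b$, and for any $c'$ the elements of $\Iso(c,c')$ can be listed in time $n^{b+O(1)}$.
\end{lem}

\subsection{Two ways of separating points}

The first method goes back to Babai \cite{Bab81}; its combination with fixed points is used in \cite{Pon,PV16}.

\begin{lem}\label{l: random}
Let $\delta>0$. Suppose that, for all distinct $x,y\in\Omega$, at most $n^{1-\delta}$ points $w$ satisfy $c(x,w)=c(y,w)$. Then $c$ has splitting number at most $\lceil 2/\delta\rceil$.
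\end{lem}

\begin{proof}
Choose $\lceil 2/\delta\rceil$ points independently at random. A given pair is separated by none of them with probability at most $n^{-2}$, and there are fewer than $n^2$ pairs.
\end{proof}

The second method is a variant that applies when only some of the cells are small.

\begin{lem}\label{l: overlay}
Let $A$ be a transitive group on $\Omega$ whose orbits on ordered pairs of distinct points all have size at least $n^2/\mu$. Let $\pi$ be a partition in which at least $\rho n$ points lie in cells of size at most $\sigma n$. Let $j\ge1$, and put $T=2n(\mu\sigma)^j$.
\begin{enumerate}
\item There are $g_1,\dots,g_j\in A$ such that the common refinement of the partitions $\pi^{g_i}$ has at least $\rho^jn/2$ points in cells of size less than $1+T$.
\item If $\rho=1$ and $n^2(\mu\sigma)^j<1$, then the $g_i$ can be chosen so that the common refinement is discrete.
\end{enumerate}
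\end{lem}

\begin{proof}
Let $U$ be the union of the cells of size at most $\sigma n$; we may assume that $|U|=\rho n$. Choose the $g_i$ independently at random, and put $U^*=\bigcap_i U^{g_i}$. The expected size of $U^*$ is $\rho^jn$.

For $x\in U^*$, let $\nu(x)$ be the number of other points in its cell of the common refinement. Two given distinct points lie together in a cell of $\pi^{g_i}$ inside $U^{g_i}$ with probability at most $\rho\sigma\mu$. So the expected value of $\sum_{x\in U^*}\nu(x)$ is at most $n^2\rho^j(\mu\sigma)^j$, which gives (2). It also shows that $\sum_{x\in U^*}(1-\nu(x)/T)$ has expected value at least $\rho^jn/2$. This sum is at most the number of $x$ with $\nu(x)<T$, and (1) follows.
\end{proof}

\subsection{Primitive groups}

We use the O'Nan--Scott theorem in the following form; see \cite[Chapter 4]{Cam} and \cite{PSch}. A basic primitive group is almost simple, or of diagonal type, or affine with a point stabilizer that is primitive as a linear group. Any primitive group $G$ has a \emph{standard decomposition} $\Omega=\Delta^m$, with $m\ge1$, such that:
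\begin{enumerate}
\item $G\le G_0\wr S_m$, and $G$ permutes the coordinates transitively;
\item the \emph{component} $G_0$, that is, the group induced on $\Delta$ by the stabilizer of a coordinate, is primitive, and is basic or almost simple;
\item $G$ contains $M^m$ for some transitive subgroup $M$ of $G_0$.
\end{enumerate}
When $G_0$ is affine, $M$ is its group of translations. If $G\in\CC_d$, then $G_0\in\CC_d$, and so $G_0$ is basic whenever $|\Delta|$ is large in terms of $d$.

\begin{ex}\label{e: hidden}
Let $q>3$ be odd. Let $G$ be generated by the translations of $\F_q^2$, the exchange of the two coordinates, and the maps $(x,y)\mapsto(ax,by)$ with $ab$ a nonzero square. The component is $\mathrm{AGL}_1(q)$, so the pairs that differ in just one coordinate reveal no structure on $\Delta=\F_q$. However, the colour of $((x,0),(y,1))$ records whether $y-x$ is a square. This is why Theorem~\ref{t: algorithm} does not follow by applying Theorem~\ref{t: basic} to the component.
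\end{ex}

\section{Basic groups}\label{s: basic}

The goal of this section is Theorem~\ref{t: basic}. Most of the work lies in Proposition~\ref{p: cyclotomic}, which occupies the first two subsections. We show first that naming two points creates at least $q^{0.49}$ cells, and then that a bounded number of further points makes the partition discrete.

\subsection{Cyclotomic digraphs: many cells}

Take $q$, $Z$ and $S$ as in Proposition~\ref{p: cyclotomic}. Put $N=|Z|$ and $m=(q-1)/N$, so that $2\le m\le q^\eps$. All inequalities are asserted for sufficiently large $q$.

Multiplicative characters, including the trivial one, take the value $0$ at $0$. We need Weil's bound \cite[Theorem 5.41]{LN}: if $\psi$ has order $m$, and $P\in\F_q[X]$ has $\ell$ distinct roots in the algebraic closure and is not a constant times an $m$th power, then $|\sum_x\psi(P(x))|\le(\ell-1)\sqrt q$.

Write $1_S=\sum_\psi a_\psi\psi$, where $\psi$ runs over the $m$ characters that are trivial on $Z$; here $|a_\psi|\le1$. The density $\theta=|S|/q$ satisfies $1/(2m)\le\theta\le1-1/m$. Let $A_0$ be the matrix with entries $1_S(x-y)-\theta$. Gauss and Jacobi sums that involve a nontrivial character have modulus at most $\sqrt q$, so
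\begin{equation}\label{e: mixing}
\|A_0\|\le m\sqrt q\,,\qquad
\Bigl|\sum_x(1_S(x)-\theta)(1_S(x+y)-\theta)\Bigr|\le m^2\sqrt q\quad(y\ne0).
\end{equation}
For $y=0$ the last sum equals $q\theta(1-\theta)$, which is at least $q/(4m)$.

\begin{lem}\label{l: many cells}
There is $a\in\F_q^\times$ such that $\pi(0,a)$ has at least $q^{0.49}$ cells.
\end{lem}

\begin{proof}
Consider the integer matrix
\[ M(x,y)=1_S(x)\,1_S(x-y)\qquad(x,y\in\F_q^\times). \]
The set $S$ is a union of cells of $\pi(0,a)$. So the functions on $\F_q^\times$ that are constant on cells form an $M$-invariant space, and this space contains the indicator function of $a$. If $\lambda$ is an eigenvalue of $M$, then its minimal polynomial over $\Q$ divides the minimal polynomial of $M$ on the cyclic subspace generated by one of these indicator functions. It is therefore enough to find an eigenvalue of degree at least $q^{0.49}$. Suppose that there is none.

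\emph{A trace.} Let $\chi$ be a faithful character of $Z$, and let $K$ be the $N$th cyclotomic field. The functions $f$ with $f(zx)=\chi(z)f(x)$ for all $z\in Z$ form an $M$-invariant space $V_\chi$ of dimension $m$, defined over $K$. The trace of $M$ on $V_\chi$ is
\[ \frac1N\sum_{z\in Z}\chi(z)\,\bigl|\{x\in S: x(1-z)\in S\}\bigr|
=\sum_{z\in Z}\chi(z)\sum_\psi g_\psi\,\psi(1-z), \]
where $g_\psi=m|a_\psi|^2$. If $S$ consists of $s$ cosets, then $g_1=s^2/m$ and $\sum_\psi g_\psi=s$. Hence $\frac12\le\sum_{\psi\ne1}g_\psi\le m$, and the number $\gamma=\sum_{\psi\ne1}g_\psi^2$ lies between $1/(4m)$ and $m^2$.

The function $g=\sum_{\psi\ne1}g_\psi\psi$ takes rational values, and the trace is $\Theta-g_1$, where
\[ \Theta=\sum_{z\in Z}\chi(z)\,g(1-z)\in K. \]

\emph{The conjugates of $\Theta$ are almost orthogonal.} For $\alpha,\beta\in K$, let $\langle\alpha,\beta\rangle$ be the average of $\sigma(\alpha)\overline{\sigma(\beta)}$ over $\sigma\in\mathrm{Gal}(K/\Q)$. This is a Galois-invariant inner product. Let $\mathcal U$ be the set of positive integers $u\le q^{0.495}$ that are coprime to $qN$. By inclusion-exclusion, $|\mathcal U|\ge q^{0.494}$. For $u\in\mathcal U$, let $\sigma_u$ be the inverse of the automorphism of $K$ that raises $N$th roots of unity to the power $u$. As $g$ is rational, $\sigma_u(\Theta)=\sum_z\chi(z)g(1-z^u)$.

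Let $r(t)$ be the average of $\chi'(t)$ over the faithful characters $\chi'$ of $Z$. If $t$ has order $k$, then $r(t)=\mu(k)/\varphi(k)$, in terms of the M\"obius and Euler functions. So $r(1)=1$, and $\sum_t|r(t)|$ is the number of squarefree divisors of $N$, which is $q^{o(1)}$. For $u,v\in\mathcal U$ we have
\[ \langle\sigma_u\Theta,\sigma_v\Theta\rangle
=\sum_{t\in Z}r(t)\sum_{\psi,\psi'\ne1}g_\psi g_{\psi'}
\sum_{w\in Z}\psi(1-t^uw^u)\,\overline{\psi'}(1-w^v). \]
The innermost sum is $N-1$ when $u=v$, $t=1$ and $\psi=\psi'$.

In every other case it has modulus at most $(u+v)\sqrt q$. Indeed, expanding the indicator function of $Z$ in characters turns it into an average of complete sums
\[ \sum_{w\in\F_q}\psi_0\bigl(w^i(1-t^uw^u)^j(1-w^v)^k\bigr), \]
where $\psi_0$ has order $m$, $1\le i\le m$ and $1\le j,k<m$. The polynomials $1-t^uX^u$ and $1-X^v$ are separable. They have the same roots only when $u=v$ and $t=1$, and in that case $\psi\ne\psi'$ means that $m\nmid j+k$. So some root has multiplicity not divisible by $m$, and Weil's bound applies. We conclude that
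\begin{equation}\label{e: orthogonal}
\bigl|\langle\sigma_u\Theta,\sigma_v\Theta\rangle-\delta_{uv}(N-1)\gamma\bigr|\le q^{0.9953}.
\end{equation}
In particular $\|\Theta\|^2\ge q^{0.999}$.

\emph{Splitting $\Theta$ into pieces of small degree.} Factor the characteristic polynomial of $M$ on $V_\chi$ into monic irreducible polynomials over $K$. Let $\Theta_i$ be the sum of the roots of the $i$th factor, and put $\Theta_0=g_1$. Then $\Theta=\sum_{i\ge0}\Theta_i$.

As $K/\Q$ is Galois, the minimal polynomial over $K$ of an algebraic number $\lambda$ has its coefficients in $K\cap\Q(\lambda)$. So each $\Theta_i$ has degree less than $q^{0.49}$. Moreover, for any faithful $\chi'$, the functions in $V_{\chi'}$ have sum zero. By \eqref{e: mixing}, the eigenvalues of $M$ on $V_{\chi'}$ have modulus at most $m\sqrt q$, and hence
\[ \sum_i\|\Theta_i\|\le2m^2\sqrt q\le 2q^{0.5002}. \]

Fix $i$. By the pigeonhole principle, $\sigma_u\Theta_i$ takes a single value $\Theta_i'$ for all $u$ in some subset $\mathcal U_i$ of $\mathcal U$ of size at least $q^{0.004}$. Let $\Lambda_i$ be the average of $\sigma_u\Theta$ over $u\in\mathcal U_i$. Then $\langle\Theta,\Theta_i\rangle=\langle\Lambda_i,\Theta_i'\rangle$, while \eqref{e: orthogonal} gives
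\[ \|\Lambda_i\|^2\le m^2q^{0.996}+q^{0.9953}\le2q^{0.9962}. \]
Summing over $i$, we obtain $\|\Theta\|^2\le\sum_i\|\Lambda_i\|\,\|\Theta_i\|\le4q^{0.9983}$. This contradicts the lower bound for $\|\Theta\|^2$.
\end{proof}

\subsection{Cyclotomic digraphs: from many cells to singletons}

The next lemma says that a modest supply of very small cells forces a large part of $\F_q$ to break up.

\begin{lem}\label{l: variance}
Suppose that an equitable partition has at least $k$ cells of size at most $s$, where $s\le q^{1/4}$. Then at least $q/(16ms^2)$ points lie in cells of size at most $16m^3sq/k$. If $s=1$, then every cell has size at most $4m^4q/k$.
\end{lem}

\begin{proof}
We may assume that $k$ is an integer. Call the cells $C_1,\dots,C_k$, and put $h_i=A_01_{C_i}$ and $\Phi=\sum_ih_i^2$. These functions are constant on cells. For a cell $E$ on which $\Phi$ takes the value $\Phi(E)$, the Cauchy--Schwarz inequality and \eqref{e: mixing} give
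\[ |E|^2\,\Phi(E)=\sum_i\langle A_0^{\mathsf T}1_E,1_{C_i}\rangle^2\le s\,\|A_0^{\mathsf T}1_E\|^2\le sm^2q\,|E|. \]
Thus $|E|\,\Phi(E)\le sm^2q$.

By \eqref{e: mixing} again, $\|h_i\|^2\ge|C_i|\,\bigl(q/(4m)-sm^2\sqrt q\bigr)\ge q/(8m)$. So the mean of $\Phi$ is at least $k/(8m)$, while its maximum is at most $ks^2$. It follows that $\Phi\ge k/(16m)$ on at least $q/(16ms^2)$ points, and this proves the first claim. If $s=1$, then $|h_i|\ge1/(2m)$ everywhere, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: cyclotomic}]
We shall apply Lemma~\ref{l: overlay} with $A=\F_q\rtimes Z$ and $\mu=2m$. This group preserves the digraph. So if $\pi$ is obtained by naming $b$ points, then naming their images under $g_1,\dots,g_j$ yields an equitable partition that refines every $\pi^{g_i}$, at a cost of $jb$ points.

Start with the partition of Lemma~\ref{l: many cells}. At least $q^{0.49}/2$ of its cells have size at most $2q^{0.51}$. We distinguish two cases.

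Suppose first that at least half of these cells have size at most $q^{0.1}$. Lemma~\ref{l: variance}, with $k=q^{0.48}$ and $s=q^{0.1}$, allows us to take $\rho=q^{-0.21}$ and $\sigma=q^{-0.37}$ in Lemma~\ref{l: overlay}. For $j=3$ we have $T<1$, and we obtain at least $q^{0.37}/2$ singletons.

Otherwise, we can take $\rho=q^{-0.41}/4$ and $\sigma=2q^{-0.49}$. For $j=2$ we obtain at least $q^{0.18}/32$ points in cells of size at most $q^{0.021}$. Now Lemma~\ref{l: variance}, with $k=q^{0.15}$ and $s=q^{0.021}$, allows us to take $\rho=q^{-0.05}$ and $\sigma=q^{-0.128}$. For $j=8$ we have $T<1$, and we obtain at least $q^{0.6}/2$ singletons.

In both cases, at most $32$ named points produce at least $q^{1/3}$ singletons. By the last part of Lemma~\ref{l: variance}, every cell then has size at most $q^{0.67}$. Finally, Lemma~\ref{l: overlay}(2) with $j=7$ gives the discrete partition.
\end{proof}

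\subsection{When the stabilizer is one-dimensional}

We now begin the proof of Theorem~\ref{t: basic}. We may assume that the degree $n$ is large in terms of $d$, and implied constants may depend on $d$.

Suppose that $G=V\rtimes H$ is affine, so that $H$ is an irreducible, primitive linear group over $\F_p$. Choose a maximal subfield $F$ of $\mathrm{End}(V)$ normalized by $H$. Write $|F|=q=p^f$ and $e=\dim_FV$, so that $H\le\GaL_e(q)$, and put $Z=H\cap F^\times$. For $v\ne0$, let $\beta(v)$ be the proportion of $w\in V$ with $w-v\in w^H$. By Lemma~\ref{l: random}, we are done whenever
\begin{equation}\label{e: beta}
\beta(v)\le n^{-\delta}\quad\text{for all }v\ne0,
\end{equation}
for some $\delta>0$ that depends only on $d$.

Let $e=1$, and let $m$ be the index of $Z$ in $F^\times$. If $m\le q^\eps$, take for $S$ an orbit of $H$ on $F^\times$. It is a proper subset because $G$ is not $2$-transitive, and Proposition~\ref{p: cyclotomic} applies.

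So assume that $m>q^\eps$. Each of the at most $f$ cosets of $Z$ in $H$ consists of the maps $w\mapsto\lambda w^\tau$, where $\tau$ is a fixed automorphism of $F$ and $\lambda$ runs over a coset of $Z$. We count the $w$ that satisfy $w-\lambda w^\tau=v$ for one of these $\lambda$. If $\tau=1$, there are at most $|Z|$.

Otherwise, let $\tau$ have order $r$ and fixed field of size $s$, and let $\Nm$ be the norm to that field. Each $\lambda$ with $\Nm(\lambda)\ne1$ gives one solution. Each $\lambda$ of norm $1$ gives at most $s$ solutions, and these satisfy $\Nm(w-v)=\Nm(w)$. Over the fixed field, this is a polynomial equation of degree less than $r$ in the coordinates of $w$. It fails at $w=0$, so it has at most $rq/s$ solutions. The total count is therefore at most
\[ |Z|+\min(|Z|s,\,rq/s)\le q/m+q\sqrt{f/m}. \]
Hence $\beta(v)\le2f^{3/2}q^{-\eps/2}$, and \eqref{e: beta} holds.

\subsection{When the stabilizer has larger dimension}

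We keep the same notation, and assume that $e\ge2$. The following estimates, and the commutator argument behind them, are standard in the study of bases of linear groups (compare \cite{GSS}). We give a proof for completeness.

\begin{lem}\label{l: linear}
We have $|H:Z|\le fe^{O(\log e)}$. Every eigenspace of a nonscalar element of $H\cap\GL_e(q)$ has codimension at least $e/(4d)$.
\end{lem}

\begin{proof}
We may replace $H$ by $HF^\times$, so that $Z=F^\times$. Put $H^0=H\cap\GL_e(q)$. An abelian subgroup of $H^0$ that is normal in $H$ generates a field together with $F$, by primitivity, and so it consists of scalars.

It follows that the Fitting subgroup $R$ of $H^0$ has centre $Z$ and class at most $2$, whence $|R:Z|\le e^2$. Let $L$ be the product of the quasisimple subnormal subgroups of $H^0$. Its centre is scalar, and $V$ is a homogeneous $L$-module. So $L$ has at most $\log_2e$ quasisimple factors, and none of them fixes a nonzero vector. The generalized Fitting subgroup $E=RL$ therefore satisfies $|E:Z|\le e^{O(1)}$. Its centralizer in $H^0$ is $Z$, so
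\[ |H^0:Z|\le|\Aut(E/Z)|\cdot|\mathrm{Hom}(E/Z,Z)|\le e^{O(\log e)}. \]

Now let $h\in H^0$ be nonscalar, with an eigenspace of codimension $r$. There is $x$ in $R$ or in $L$ with $y=[h,x]\ne1$. The fixed space of $y$ has codimension at most $2r$, and that of any commutator $[y,x']$ has codimension at most $4r$. If one of these elements is a nontrivial scalar, then $4r\ge e$. This always happens when $x\in R$. In the remaining case, some $[y,x']$ is a noncentral element of a quasisimple factor of $L$. At most $d$ of its conjugates generate that factor, and so $4dr\ge e$.
\end{proof}

Since $e$ and $f$ are at most $\log_2n$, the lemma gives $|H:Z|\le n^{o(1)}$. To prove \eqref{e: beta}, it is thus enough to fix $h\in H$ and to bound by a negative power of $n$ the proportion of $w$ with
\begin{equation}\label{e: parallel}
w-v=\lambda w^h\quad\text{for some }\lambda\in F^\times.
\end{equation}

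If $h$ is scalar, then \eqref{e: parallel} forces $w\in Fv$, and the proportion is at most $n^{-1/2}$. If $h$ is linear but not scalar, then each $\lambda$ gives a single solution, unless $\lambda^{-1}$ is an eigenvalue of $h$. By Lemma~\ref{l: linear}, the proportion is at most $n^{-1/2}+en^{-1/(4d)}$.

Suppose that $h$ is not $F$-linear. Then $\lambda h$ fixes at most $q^{e/2}$ vectors, so the proportion is at most $q^{1-e/2}$. For $e\ge3$ this is at most $n^{-1/6}$. For $e=2$, note that \eqref{e: parallel} keeps its form when $(w,v,h)$ is replaced by $(w-v,-v,h^{-1})$. So we may assume that $h$ induces $x\mapsto x^{p^i}$ on $F$, with $p^i\le\sqrt q$. The solutions are zeros of
\[ \det(w,w^h)-\det(v,w^h), \]
a polynomial of degree at most $p^i+1$ in the two coordinates of $w$. Its homogeneous part of degree $p^i$ is nonzero. So the proportion is at most $(\sqrt q+1)/q\le2n^{-1/4}$.

This proves \eqref{e: beta} for $e\ge2$.

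\subsection{When $G$ is not affine}

An almost simple group in $\CC_d$ has bounded order, so only the diagonal type remains. Here $\Omega$ is the set of cosets of the diagonal subgroup of $T^k$, where $T$ is simple of order at most $d$, and $n=|T|^{k-1}$ with $k$ large. A point stabilizer $H$ is contained in $\Aut(T)\times Q$, where $Q\in\CC_d$ is primitive of degree $k$.

By the theorem of Gluck, Seress and Shalev \cite{GSS}, a primitive group in $\CC_d$ has a base whose size $b$ is bounded in terms of $d$. So $|Q|\le k^b$, and $|H|\le n^{o(1)}$. Also, the support of a nontrivial element of $Q$ meets every translate of a base, and so it has size at least $k/b$.

Let $(\phi,\tau)\in H$ be nontrivial. If $\tau\ne1$, then $\tau$ has at most $k-k/(2b)$ cycles, and $(\phi,\tau)$ has at most $|T|^{k-k/(2b)}$ fixed points. If $\tau=1$, it has $|C_T(\phi)|^{k-1}\le(|T|/2)^{k-1}$ fixed points. So there is $\delta>0$, depending only on $d$, such that no nontrivial element of $G$ fixes more than $n^{1-2\delta}$ points.

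If $x\ne y$ and $c(x,w)=c(y,w)$, then $w$ is fixed by one of the $|H|$ elements that take $x$ to $y$. There are at most $n^{1-\delta}$ such points $w$, and Lemma~\ref{l: random} applies. The proof of Theorem~\ref{t: basic} is complete.

The assumption that $G$ is not $2$-transitive was used only when $e=1$. A $2$-transitive group has splitting number $n-1$, so we have also recovered the following known fact.

\begin{lem}\label{l: 2-transitive}
A $2$-transitive group in $\CC_d$ of sufficiently large degree $q$ is a subgroup of $\mathrm{A}\GaL_1(q)$.
\end{lem}

\section{Automorphism groups}\label{s: algorithm}

We turn to Theorem~\ref{t: algorithm}, which we shall prove in the following form.

\begin{thm2}
Fix $d$. Let $c=\Inv(G)$, where $G$ is either a primitive group in $\CC_d$ or any permutation group in $\TT_d$. Given $c$ and a colouring $c'$, one can compute $\Iso(c,c')$ in polynomial time.
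\end{thm2}

Our case distinctions refer to $G$, which the algorithm does not know. This causes no difficulty. The algorithm tries every case, and each of the polynomially many choices within it, abandoning any attempt that exceeds the stated time bound. It discards maps that fail to be isomorphisms, and returns the smallest coset that contains the remaining ones.

We shall need Babai's theorem \cite{Bab16}: isomorphisms of graphs on $N$ vertices, and intersections of cosets of permutation groups of degree $N$, can be computed in time $\exp((\log N)^{O(1)})$. It will only be applied when $N$ is at most a fixed power of $\log n$.

\subsection{Isomorphisms inside a wreath product}

The next lemma uses the dynamic programming of Luks \cite{Luks99}, as adapted to twisted code equivalence by Babai, Codenotti and Qiao \cite{BCQ}.

\begin{lem}\label{l: wreath}
Let $P\le\Sym(\Delta)$, and let $c,c'$ be colourings on $\Delta^m$, where $q=|\Delta|\ge2$. The isomorphisms from $c$ to $c'$ that lie in $P\wr S_m$ can be computed in time polynomial in $|P|$ and $n=q^m$.
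\end{lem}

\begin{proof}
First, two cosets in $P\wr S_k$, with $k\le m$, can be intersected within this time. If $m>q$, we use Babai's theorem in the imprimitive action, whose degree is less than $m^2$. If $m\le q$, then $m!\le n$, and we may treat each element of $S_k$ separately. This reduces us to cosets of subgroups $A,B\le P^k$. The elements of $A$ that agree with an element of $B$ on the first $i$ coordinates form a subgroup $A_i$. Membership in $A_i$ can be tested, and $|A_{i-1}:A_i|\le|P|$. So the tower of groups method \cite{FHL} finds the intersection one coordinate at a time.

Now regard $c$ and $c'$ as functions on $\Lambda^m$, where $\Lambda=\Delta^2$. A \emph{$k$-face} is a function on $\Lambda^k$ obtained from one of them by fixing $m-k$ of the arguments. There are at most $2(q^2+1)^m\le2n^3$ faces. For $k=0,1,\dots,m$ in turn, and for each ordered pair of $k$-faces, we compute the elements of $P\wr S_k$ that carry the first face to the second.

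To do this, choose the image $j$ of the first coordinate, and the element $g\in P$ by which that coordinate is mapped. For each $\lambda\in\Lambda$, fix the first argument of the first face to be $\lambda$, and the $j$th argument of the second face to be $\lambda^g$. The action on the other coordinates must carry the first of these $(k-1)$-faces to the second. So the required coset is the union, over $k|P|$ choices, of intersections of $q^2$ cosets that are already known.
\end{proof}

\subsection{When $G$ is primitive}

Let $G\in\CC_d$ be primitive, with standard decomposition $\Omega=\Delta_1\times\dots\times\Delta_m$ and component $G_0$. Put $q=|\Delta_i|$. Fix a constant $\kappa$, depending on $d$, such that all the statements about large $q$ that we use hold for $q>\kappa$.

We first recover the decomposition. A connected graph has a unique factorization into prime factors for the Cartesian product. Every isomorphism respects this factorization, and it can be found in polynomial time \cite{HIK}.

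Suppose that $q>\kappa$. Take the colour of a pair that differs in exactly one coordinate, and consider the underlying undirected graph. As $G\ge M^m$, it is the Cartesian product of graphs on the sets $\Delta_i$. These are connected because $G_0$ is primitive, and prime because $G_0$ is basic. If $q\le\kappa$, we take instead all the colours of such pairs. There are fewer than $\kappa$ of them, and together they give a product of complete graphs.

So, by trying all sets of at most $\kappa$ colours, we may assume that the decomposition is known. The same colours must define a decomposition $\Omega'=\Delta_1'\times\dots\times\Delta_m'$ for $c'$, or else there is no isomorphism. Every isomorphism carries the first decomposition to the second.

Given $i$, and $u,v\in\prod_{j\ne i}\Delta_j$, we call the colouring
\[ (x,y)\mapsto c\bigl((x,u),(y,v)\bigr) \]
a \emph{slice} on $\Delta_i$. Let $\mathcal S_i$ be the set of these slices, so that $|\mathcal S_i|\le n^2$, and define $\mathcal S_j'$ in the same way. A slice is \emph{trivial} if it is constant on the pairs of distinct points. In Example~\ref{e: hidden} the slices with $u=v$ are trivial, and the others are not.

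\begin{lem}\label{l: slices}
Suppose that some slice is nontrivial. Then, for all $i$ and $j$, the bijections $\Delta_i\to\Delta_j'$ that carry $\mathcal S_i$ onto $\mathcal S'_j$ can be listed in time $n^{O(1)}$.
\end{lem}

\begin{proof}
We may assume that $q>\kappa$. Suppose that boundedly many slices on $\Delta_i$ together have bounded splitting number. Then we can try all their possible images in $\mathcal S_j'$, apply Lemma~\ref{l: list}, and test each of the resulting bijections.

A slice with $u=v$ is a copy of $\Inv(G_0)$. So Theorem~\ref{t: basic} settles the case where $G_0$ is not $2$-transitive. Otherwise, by Lemma~\ref{l: 2-transitive}, we have $G=\F_q^m\rtimes H$ with $H\le\GaL_1(q)\wr S_m$; write $q=p^f$. As $G$ is transitive on the coordinates, there is a nontrivial slice $s$ on $\Delta_i$. There is a vector $w\in\F_q^{m-1}$ such that $s(x,y)$ records the $H$-orbit of $(y-x,w)$.

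Assume first that $m<q^{\eps/2}$. Consider the elements of $H$ that fix the $i$th coordinate, act linearly on it, and fix the vector $(0,w)$. The scalars by which they act on that coordinate form a subgroup $Z$ of $\F_q^\times$, and $s$ is invariant under $\F_q\rtimes Z$. If $Z$ has index at most $q^\eps$, then $s$ has bounded splitting number by Proposition~\ref{p: cyclotomic}.

Suppose then that $|Z|<q^{1-\eps}$, and fix $x\ne0$. For each $x'$ with $s(0,x')=s(0,x)$, choose $h\in H$ taking $(x,w)$ to $(x',w)$. Label $x'$ by the coordinate that $h$ sends to $i$, and by the field automorphism with which it does so. There are at most $mf$ labels. If $x'$ and $x''$ have the same label, with chosen elements $h$ and $h'$, then $h^{-1}h'$ shows that $x''\in x'Z$. So, for the slice $s$, every cell of $\pi(0)$ has size at most
\[ mf|Z|\le q^{1-\eps/3}. \]
Apply Lemma~\ref{l: overlay}(2) with $A=G_0$ and $\mu=2$. The images of $s$ under $G_0$ are again slices, so we obtain boundedly many slices that together have bounded splitting number.

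Finally assume that $m\ge q^{\eps/2}$. Then $\exp((\log q)^{O(1)})\le n^{O(1)}$. Call two elements of $\Delta_i^2$ equivalent if every slice takes the same value on them, and do the same on $\Delta_j'$. The bijections that we seek are isomorphisms between these $4$-ary relations. Babai's theorem gives the coset of all such isomorphisms, and it remains to bound its size.

The automorphism group $P^*$ of the relation on $\Delta_i$ contains $G_0$, so it is $2$-transitive. The kernel of its action on the equivalence classes contains the translations. If $P^*$ contained $\Alt(\Delta_i)$, then so would this kernel, and every slice would be trivial. A $2$-transitive group of degree $q$ that does not contain the alternating group has order at most $\exp(O(\log^3q))$ \cite{Pyb}. So the coset can be listed in time $n^{O(1)}$.
\end{proof}

We can now finish the primitive case. Suppose that some slice is nontrivial. Using Lemma~\ref{l: slices}, for $c'$ and for $c$ itself, we identify every $(\Delta_i,\mathcal S_i)$ and every $(\Delta_j',\mathcal S_j')$ with $(\Delta_1,\mathcal S_1)$. If this is impossible, then there is no isomorphism. The lemma also lists the group $P$ of permutations of $\Delta_1$ that preserve $\mathcal S_1$, so $|P|\le n^{O(1)}$. Every isomorphism now lies in $P\wr S_m$, and Lemma~\ref{l: wreath} finds them all.

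Suppose instead that all slices are trivial. They are also constant on the diagonal, as $G\ge M^m$. So $c(x,y)$ depends only on the set of coordinates in which $x$ and $y$ differ, and the same must be true of $c'$. The isomorphisms are then the elements of $\Sym(\Delta_1)\wr S_m$ whose images in $S_m$ match the two resulting functions on subsets of $\{1,\dots,m\}$. These images are found by Lemma~\ref{l: wreath}, with $\Delta=\{0,1\}$ and $P=1$. This proves Theorem~\ref{t: algorithm}(1).

\subsection{When $G$ lies in $\TT_d$}

By the classification of finite simple groups, a nonabelian simple group of large order has a section $A_t$, $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$ of large order. These groups are $2$-transitive of large degree. So $\TT_d\subset\CC_{d'}$ for some $d'$, and the previous subsection applies to the primitive groups in $\TT_d$.

\begin{lem}\label{l: order}
If $G\in\TT_d$ is primitive of degree $n$, then $|\Aut(\Inv(G))|\le n^{O(1)}$.
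\end{lem}

\begin{proof}
We have seen that $\Aut(\Inv(G))$ preserves the standard decomposition. The subgroup that fixes every coordinate embeds in $\Aut(\Inv(G_0))^m$. If $G_0$ is $2$-transitive, then $q\le d$. So Theorem~\ref{t: basic} and Lemma~\ref{l: list} show that this subgroup has order at most $q^{O(m)}$.

Let $Q\le Q'$ be the groups induced on the coordinates by $G$ and by $\Aut(\Inv(G))$. Any set of coordinates is the set in which some two points differ, so $Q$ and $Q'$ have the same orbits on subsets. Choose a maximal chain of block systems for $Q'$, and view it as a tree with $m$ leaves. Let $Y$ be a node with $s$ children. Its stabilizer in $Q'$ induces a primitive group on them.

If this group does not contain $A_s$, then its order is at most $4^s$ \cite{PS}. If it does, and $s\ge6$, then the stabilizer of $Y$ in $Q$ is transitive on the sets of three children. Such a group is $2$-transitive \cite{LW}, and so $s\le d$. In all cases the order is at most $C^s$, for a constant $C$. The numbers $s$ add up to less than $2m$, so $|Q'|\le C^{2m}\le n^{O(1)}$.
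\end{proof}

Now let $G\in\TT_d$ be arbitrary. As in \cite{Pon}, we embed the isomorphisms in a coset of a product of iterated wreath products. We then apply the recursion of Luks \cite{Luks82}.

The orbits of $G$ are given by the colours on the diagonal. Its block systems are the equivalence relations that are unions of colours. So we can compute a maximal chain of block systems in each orbit, and we view these chains as a forest whose leaves are the points. The same colours must define a forest of the same shape for $c'$.

For a node $B$ with $b$ children, colour each pair of children by the set of colours that occur between them. The result, $c_B$, is the coherent configuration of a primitive section of $G$. So we can compute $\Iso(c_B,c'_{B'})$ for every node $B'$ on the corresponding level, and $|\Aut(c_B)|\le b^{O(1)}$ by Lemma~\ref{l: order}. The colourings $c_B$ on one level are all isomorphic, so if one of these sets is empty then so is $\Iso(c,c')$. Otherwise, we can write down the coset $W$ of all level-preserving isomorphisms of forests that induce such an isomorphism at every node. It contains $\Iso(c,c')$.

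Let $B_1$ and $B_2$ be nodes, and let $Y\subset W$ be a coset whose elements agree on the images of $B_1$ and of $B_2$. We find the elements of $Y$ that preserve the colours on $B_1\times B_2$ as follows. If both nodes are leaves, there is one colour to compare. Otherwise, suppose for instance that $B_1$ has $b$ children. We split $Y$ into at most $b^{O(1)}$ cosets, according to the images of these children. In each coset we treat the $b$ sets $C\times B_2$, for $C$ a child of $B_1$, recursively and one after another. Then we take the union of the results.

Along a path from a root to a leaf, the product of the numbers $b$ is at most $n$. So the total number of calls is $n^{O(1)}$. Starting from $W$, and applying the procedure to each ordered pair of roots in turn, we obtain $\Iso(c,c')$. This proves Theorem~\ref{t: algorithm}(2).

\end{document}
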